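\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\NP}{\textbf{NP}}
\newcommand{\coNP}{\textbf{coNP}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\del}{\partial}
\newcommand{\cut}{\backslash\backslash}

\title[Recognising Seifert fibered spaces: a short proof]{A short proof that recognising Seifert fibered spaces with boundary is in NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jackson's theorems that recognising Seifert fibered spaces with non-empty boundary is in \NP{}, and that deciding whether such a space has given Seifert data is in $\NP\cap\coNP$.
The certificate is a collection of normal annuli that cuts the manifold into solid tori.
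We obtain it by greedily choosing disjoint normal spheres, annuli and M\"obius bands, none of which need be essential, and we read the Seifert data from the homology of the manifold and its pieces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The homeomorphism problem for closed orientable 3-manifolds can be solved in time bounded by a tower of exponentials of fixed height~\cite{Kuperberg}.
One would like to know whether it lies in \NP{}.
In view of geometrisation, a natural first task is to find short certificates for the pieces of the geometric decomposition.

We treat the Seifert fibered pieces with boundary.
The problem \textsc{Seifert fibered space with boundary recognition} asks whether a triangulated compact orientable 3-manifold is Seifert fibered and has non-empty boundary.
In \textsc{naming Seifert fibered space with boundary}, the input is a triangulation promised to be of such a space, together with a set of Seifert data, and the question is whether the two describe homeomorphic manifolds.
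Our purpose is to give a simpler proof of the following theorems of Jackson~\cite{Jackson}.

\begin{theorem}\label{thm:recognition}
\textsc{Seifert fibered space with boundary recognition} lies in \NP{}.
\end{theorem}

\begin{theorem}\label{thm:naming}
\textsc{Naming Seifert fibered space with boundary} lies in $\NP\cap\coNP$.
\end{theorem}

Certificates built from normal surfaces go back to the work of Hass, Lagarias and Pippenger on the unknot~\cite{HLP}.
Membership in \NP{} has since been established for recognising the 3-sphere~\cite{Ivanov,Schleimer}, the solid torus~\cite{Ivanov}, torus knots~\cite{BaldwinSivek}, elliptic manifolds~\cite{LackenbySchleimer} and manifolds that fiber over the circle~\cite{Baroni}.
For Theorems~\ref{thm:recognition} and~\ref{thm:naming} we know of no proof other than Jackson's.
He, Sedgwick and Spreer~\cite{HSS} have proposed a practical approach to the recognition problem, in which vertical annuli are represented by spheres, and describe it as work in progress.

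Jackson's proof has three main ingredients.
The first is a new normal surface theory, in split handle structures, with its own normalisation procedure and its own theorem on summands of essential surfaces.
It yields a collection of vertical annuli of size $2^{O(t^2)}$, where $t$ is the number of tetrahedra.
The second is a fundamental horizontal surface of least degree, found using a classification of one-sided incompressible surfaces.
The third is an earlier theorem of hers, which locates the singular fibers of multiplicity greater than two in the 82nd barycentric subdivision.
Circle bundles, fibers of multiplicity two and general fibers are then certified in turn.

We keep her plan of cutting along annuli, and recover the same bound, but use none of these three ingredients.
There are two reasons why this is possible.
First, the annuli do not have to be essential.
We build a maximal family of disjoint normal surfaces in which boundary-parallel annuli, and even spheres, count as progress.
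Additivity of Euler characteristic then shows that the next member of the family can always be taken small, and all the work happens in a single triangulation.
Second, when there is boundary, the invariant of a singular fiber matters only modulo $1$.
It is therefore determined by the solid torus containing that fiber, with no reference to a horizontal surface and regardless of the multiplicity.

The greedy construction is modelled on King's construction of a maximal family of normal spheres in a closed manifold~\cite[\S\S3--4]{King}.
Lackenby used his method for tori~\cite[\S12.2]{Lackenby}, and it is also a source for Jackson's split handle structures.
What we add is the joint treatment of spheres and annuli, with control of the boundary curves, in Lemma~\ref{lem:step}.
Apart from standard facts about normal surfaces, Seifert fibrations and integer linear algebra, we quote three results, all of which are also used in~\cite{Jackson}: the classical theorem on summands of least weight surfaces, the Agol--Hass--Thurston algorithm, and Ivanov's certificate for the solid torus.

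These are stated in Section~\ref{sec:background}.
Section~\ref{sec:avoid} contains two lemmas on disjoint normal surfaces, which we use in Section~\ref{sec:annuli} to construct the annuli.
We prove the theorems in Section~\ref{sec:certificate}.
The routine for cutting along the annuli is given in Appendix~\ref{app:cut}.

\section{Background and conventions}\label{sec:background}

Throughout, $M$ is a compact, connected, oriented 3-manifold, and surfaces in it are properly embedded.
We write $M\cut F$ for the result of cutting $M$ along a surface $F$.
An annulus is \emph{essential} if it is incompressible and $\del$-incompressible.

\subsection{Computational complexity}

A decision problem is in \NP{} if there is a polynomial time verifier that accepts some certificate of polynomial length exactly when the answer is ``yes''.
It is in \coNP{} if the same holds for ``no''.
Integers are written in binary.
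Using Smith normal form~\cite{KannanBachem}, one can compute in polynomial time the homology of a simplicial complex, the maps induced by inclusions of subcomplexes, and the intersection form of a closed oriented triangulated surface.

\begin{theorem}[{\cite[Theorem 3]{Ivanov}}]\label{thm:ivanov}
Deciding whether a triangulated 3-manifold is a solid torus is in \NP{}.
\end{theorem}

A \emph{pairing} on $\{1,\dots,N\}$ is a bijection $x\mapsto c\pm x$ between two subintervals.
The \emph{orbits} of a set of pairings are the classes of the equivalence relation that they generate.

\begin{theorem}[{\cite[Theorem 12]{AHT}}]\label{thm:orbits}
The number of orbits of $k$ pairings on $\{1,\dots,N\}$ can be computed in time polynomial in $k$ and $\log N$.
\end{theorem}

We can therefore test whether two points are in the same orbit, by pairing them and counting again.
We can also count the orbits that meet $\{1,\dots,m\}$, by merging this interval with the pairing $x\mapsto x+1$.
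Bisection on $m$ then finds the least point of each orbit, in polynomial time per orbit.

\subsection{Triangulations and normal surface theory}

Let $\T$ be a triangulation of $M$ with $t$ tetrahedra.
After two barycentric subdivisions, we may and do assume that $\T$ is a simplicial complex.
Our reference for normal surfaces is~\cite[Chapters 3 and 4]{Matveev}.

A normal surface $F$ meets each tetrahedron in triangles of four types and quadrilaterals of at most one of three types.
Its \emph{size} $s(F)$ is the total number of these discs.
The \emph{weight} of a surface or curve is the number of points in which it meets the edges of $\T$.
The vector in $\mathbb{Z}^{7t}$ that counts the discs of each type determines $F$ up to normal isotopy.
In particular, normally isotopic components of a normal surface form a stack of parallel copies, with no other components between them.

Normal surfaces that use at most one quadrilateral type between them in each tetrahedron can be added, by adding their vectors.
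Euler characteristic is additive, as is the vector of normal arcs in the boundary.
The surface $2F$ is the frontier of a regular neighbourhood of $F$.

The normalisation procedure~\cite[\S3.3]{Matveev} makes a surface normal without increasing its weight.
Its moves are isotopies, compressions and $\del$-compressions, each along a disc in a single tetrahedron, and deletions of spheres and discs.
In an irreducible, $\del$-irreducible manifold, it shows that an essential annulus has a normal representative of least weight in its isotopy class.
Since the discs are chosen innermost, the procedure does not disturb components that are already normal.
So a surface disjoint from a normal surface $X$ can be normalised in the complement of $X$; that is, $X$ is a \emph{barrier}~\cite[\S3]{JacoRubinstein}.

\begin{theorem}[{\cite[Theorem 4.1.36]{Matveev}; compare \cite[Theorem 6.5]{JacoTollefson}}]\label{thm:summands}
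Let $M$ be irreducible and $\del$-irreducible, and let $B$ be an essential normal annulus of least weight in its isotopy class.
Then every connected normal summand of $B$ is incompressible and $\del$-incompressible, and has non-positive Euler characteristic.
\end{theorem}

\begin{theorem}[{\cite[Corollary 17]{AHT}}]\label{thm:topology}
From the vector of a normal surface $F$, the number of its components and their topological types can be computed in time polynomial in $t$ and $\log s(F)$.
\end{theorem}

\subsection{Seifert fibered spaces}\label{sec:sfs}

Suppose that $M$ is Seifert fibered and $\del M\neq\emptyset$.
Let $V$ be a fibered solid torus neighbourhood of a fiber.
Let $h\in H_1(\del V)$ be the class of a regular fiber, choose $\sigma\in H_1(\del V)$ with $\sigma\cdot h=1$, and write the meridian of $V$ as $\pm(p\sigma+qh)$ with $p>0$.
The \emph{invariant} of the fiber is $q/p\in\mathbb{Q}/\mathbb{Z}$.
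It does not depend on these choices, and is non-zero exactly when the fiber is singular.
The \emph{Seifert data} $[\Sigma,q_1/p_1,\dots,q_k/p_k]$ consists of the surface $\Sigma$ underlying the base orbifold and the list of non-zero invariants.

\begin{theorem}[{\cite[Proposition 2.1 and Theorem 2.3]{Hatcher}}]\label{thm:classification}
Two sets of Seifert data, whose base surfaces have non-empty boundary, describe homeomorphic manifolds if and only if one of the following holds:
\begin{enumerate}
\item they agree up to reordering the invariants and changing all their signs at once;
\item each has base $D^2$ and at most one invariant;
\item one is $[D^2,1/2,1/2]$, and the other has base the M\"obius band and no invariants.
\end{enumerate}
\end{theorem}

We also use the following standard facts; see~\cite[\S1.2]{Hatcher} or~\cite[Chapter 10]{Martelli}.

\begin{prop}\label{prop:facts}
Let $M$ be Seifert fibered with non-empty boundary.
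\begin{enumerate}
\item $M$ is irreducible, and so contains no projective plane. Its regular fibers are homotopically non-trivial.
\item Unless $M$ is a solid torus, it is $\del$-irreducible, and each component of $\del M$ meets an essential vertical annulus.
\item An incompressible annulus in $M$ is either $\del$-parallel or essential.
\item An essential annulus in $M$ is isotopic to a vertical or a horizontal one. A horizontal annulus cuts $M$ into $I$-bundles over annuli or M\"obius bands.
\end{enumerate}
\end{prop}

From now on, a curve in $\del M$ is called a \emph{fiber} if it is isotopic in $\del M$ to a regular fiber.

\begin{lemma}\label{lem:pieces}
Let $M$ be Seifert fibered with non-empty boundary, and let $F$ be a union of disjoint annuli whose boundary curves are fibers.
Then each component $V$ of $M\cut F$ has a Seifert fibration in which every fiber of $M$ lying in $V\cap\del M$ is again a fiber.
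\end{lemma}

\begin{proof}
A component of $F$ is incompressible, so it is $\del$-parallel or essential.
Its boundary slope prevents it from being horizontal, so in both cases it is isotopic to a vertical annulus.
Cut along it and use induction.
\end{proof}

\section{Normal surfaces that avoid a given surface}\label{sec:avoid}

We begin with a form of Kneser--Haken finiteness.

\begin{lemma}\label{lem:kneser}
A normal surface, no two of whose components are normally isotopic, has at most $14t$ components.
\end{lemma}

\begin{proof}
The vectors of the two-sided components are linearly independent.
Otherwise, moving the negative terms of an integer relation to the other side gives two normal surfaces with the same vector that are made of parallel copies of different components.
So there are at most $7t$ two-sided components.
The same argument applies to the doubles of the one-sided components.
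\end{proof}

Let $A$ be a normal surface, possibly empty.
A normal surface \emph{avoids} $A$ if it is normally isotopic to a surface disjoint from $A$.
For the rest of the paper, set
\[K=2^{104t}.\]
For closed manifolds, the next lemma is essentially King's~\cite[\S3]{King}, and we follow his method of eliminating variables.
When $A$ is empty it is the bound of~\cite[Lemma 6.1]{HLP}, with a worse constant.

\begin{lemma}\label{lem:avoid}
Let $A$ and $B$ be normal surfaces.
\begin{enumerate}
\item If $B$ is a sum of normal surfaces that avoid $A$, then $B$ avoids $A$.
\item If $B$ avoids $A$, then it is a sum of connected normal surfaces that avoid $A$, each of size at most $K(s(A)+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we can fix five disc types in each tetrahedron, four triangles and a quadrilateral, that include all those used by $A$ or $B$.
If $A$ has $a$ discs of one of these types, they form a stack with $a+1$ \emph{gaps}, counting the two ends.
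There are $s(A)+5t$ gaps in all.
In the same way, the arcs of $A$ in a face of $\T$ form three stacks, each with gaps.

Given a vector $y$ of non-negative integers, insert $y_g$ new discs into each gap $g$ of each stack of discs.
The new discs form a normal surface $B(y)$ disjoint from $A$ exactly when the following linear equations hold: for each gap in each interior face, the two adjacent tetrahedra put the same number of new arcs into that gap.
Every normal surface that avoids $A$ and uses only the chosen types is some $B(y)$, and $B(y+y')=B(y)+B(y')$.
This proves (1).

Seen from one tetrahedron, a stack of arcs comes from a stack of triangles, possibly followed by a stack of quadrilaterals.
So the number of new arcs in a gap is a single variable, except at the gap where these two stacks meet, where it is a sum of two.
There are at most $2t$ interior faces, each with three stacks and two sides.
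Hence all but at most $12t$ of the equations have the form $y_g=y_{g'}$.
Use those of this form to identify variables.
The remaining equations involve at most $48t$ variables, and in each of them the absolute values of the coefficients sum to at most $4$.
All other variables are unconstrained.

By Cramer's rule and Hadamard's inequality, the cone of non-negative solutions in the constrained variables is spanned by integer vectors $v_i$ with entries at most $4^{48t}$.
By Carath\'eodory's theorem, an integer point of this cone is a sum $\sum\lambda_iv_i$ with $\lambda_i\geq0$ and at most $48t$ terms.
It is therefore a sum of copies of the $v_i$ and of the integer solution $\sum(\lambda_i-\lfloor\lambda_i\rfloor)v_i$.
The unconstrained part of a solution is a sum of unit vectors.
So every non-negative integer solution $y$ is a sum of such solutions with entries at most $48t\cdot4^{48t}$.
The corresponding surfaces have size at most
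\[48t\cdot4^{48t}(s(A)+5t)\leq K(s(A)+1),\]
and passing to their components proves (2).
\end{proof}

\section{A complete collection of annuli of bounded size}\label{sec:annuli}

\begin{defn}
A possibly empty union $F$ of disjoint annuli in $M$ is \emph{complete} if every component $V$ of $M\cut F$ is a solid torus, and every copy of an annulus of $F$ in $\del V$ is homotopically non-trivial in $V$.
\end{defn}

The annuli are allowed to be $\del$-parallel, or parallel to each other.

\begin{prop}\label{prop:complete}
If $M$ is Seifert fibered with non-empty boundary, then it contains a complete normal collection of at most $28t$ annuli, of total size at most $2^{3000t^2}$.
\end{prop}

For the solid torus the empty collection will do.
For the rest of this section, assume that $M$ is not a solid torus, and fix a Seifert fibration.
Call a fiber in $\del M$ \emph{short} if its weight is at most $4K$.
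We first find short fibers, by a standard argument (compare~\cite[Proposition 2.5]{Mijatovic}).
This is our only use of Theorem~\ref{thm:summands}.

\begin{lemma}\label{lem:short}
Either each component of $\del M$ contains a short fiber, or some normal annulus of size at most $2K$ is complete by itself.
\end{lemma}

\begin{proof}
Fix a component of $\del M$, and take an essential normal annulus that meets it and has least weight in its isotopy class.
By Lemma~\ref{lem:avoid} with $A=\emptyset$, this annulus is a sum of connected surfaces of size at most $K$.
By Theorem~\ref{thm:summands} none has positive Euler characteristic, so all have Euler characteristic zero.
Let $E$ be one that meets the chosen component of $\del M$.
Its boundary has weight at most $4K$.

If $E$ is an annulus, it is essential by Theorem~\ref{thm:summands}.
If $E$ is a M\"obius band, then $\del E$ is non-trivial in $\del M$, as $M$ contains no projective plane.
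So the annulus $2E$ is incompressible.
It is not $\del$-parallel, since otherwise $M$ would be homeomorphic to a regular neighbourhood of $E$, which is a solid torus.
Thus $E$ or $2E$ is an essential annulus.
If it is isotopic to a vertical annulus, its boundary curves are short fibers.
If it is isotopic to a horizontal one, it is complete by Proposition~\ref{prop:facts}(4).
\end{proof}

Call a connected normal surface \emph{good} if it is a sphere, or if it is an annulus or M\"obius band whose boundary curves are short fibers.
Given a normal surface $A$, call a good surface \emph{new} if it avoids $A$ and is not normally isotopic to a component of $A$.

\begin{lemma}\label{lem:step}
If there is a new surface for $A$, then there is one of size at most $8K^2(s(A)+1)$.
\end{lemma}

\begin{proof}
Let $B$ be new, and write it as a sum as in Lemma~\ref{lem:avoid}(2).
Since $\del B$ has weight at most $8K$, at most $8K$ of the summands have boundary.
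Let $G$ be the sum of these.
Then $G$ avoids $A$, has size at most $8K^2(s(A)+1)$, and has the same boundary as $B$.
Replacing these summands by the components of $G$, we obtain
\[B=E_1+\dots+E_r,\]
where each $E_i$ is connected, avoids $A$ and has size at most $8K^2(s(A)+1)$, and every boundary curve of $E_i$ is a short fiber.

No $E_i$ is normally isotopic to a component of $A$.
Indeed, the sum of the other terms avoids $A$, so it would avoid $E_i$, and $B$ would be the disjoint union of $E_i$ and that sum.
As $B$ is connected, this would force $B=E_i$, although $B$ is new.
It therefore suffices to show that some $E_i$ is good.

By Proposition~\ref{prop:facts}(1), no $E_i$ is a disc or a projective plane.
If some $E_i$ is a sphere, we are done.
Otherwise every $\chi(E_i)$ is at most zero, and since $\chi(B)\geq0$ they are all zero.
Then $\chi(B)=0$, so $B$ has boundary, and any $E_i$ with boundary is good.
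\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
By Lemma~\ref{lem:short}, we may assume that each component of $\del M$ contains a short fiber.
Start with $A=\emptyset$.
As long as there is a new surface for $A$, add a disjoint copy of a smallest one to $A$.
By Lemma~\ref{lem:kneser} this stops after at most $14t$ steps.
By Lemma~\ref{lem:step}, each step multiplies $s(A)+1$ by at most $1+8K^2\leq2^{212t}$.
So the final surface $A$ has size at most $2^{2968t^2}$.

Let $A'$ be the union of the annuli and M\"obius bands of $A$, let $N$ be a thin regular neighbourhood of $A'$, and let $F=2A'$ be the frontier of $N$.
Then $F$ consists of at most $28t$ annuli and has size at most $2^{3000t^2}$.
Its boundary curves are short fibers, so its components are homotopically non-trivial in $M$.
It remains to show that each component $V$ of $M\cut F$ is a solid torus.

Suppose that $V$ is not.
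The components of $N$ are solid tori, so $V$ is disjoint from $A'$.
By Lemma~\ref{lem:pieces} and Proposition~\ref{prop:facts}, $V$ is Seifert fibered, irreducible and $\del$-irreducible, and contains an essential vertical annulus $B$.
Each component of $\del V$ contains a short fiber lying in $\del M$, since either it is a component of $\del M$ or it contains a push-off of a curve of $\del F$.
These curves are also fibers of $V$.
So we can isotope $B$ in $V$ until $\del B$ consists of these curves or nearby parallel copies of them.
The spheres of $A$ that lie in $V$ bound balls in $V$, so we can also isotope $B$ off them, fixing $\del B$.

Now normalise $B$, using $F$ and the spheres of $A$ as a barrier.
All the moves take place in $V$.
As $B$ is essential in $V$, each compression or $\del$-compression produces a sphere or disc, which we discard, and an annulus isotopic to $B$ in $V$.
The boundary changes only when an arc of one boundary curve is replaced by an arc that misses the edges of $\T$.
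So the boundary curves remain short fibers.

The result is a good annulus $B$ that is disjoint from $A$ and essential in $V$.
It is not new, so it is normally isotopic to an annulus of $A'$, and hence to a component of $F$.
In the normal surface $F\cup B$, it therefore belongs to a stack of parallel copies, and so is parallel in $V$ to a component of $F$.
This contradicts the fact that $B$ is essential in $V$.
\end{proof}

\section{Recognising and naming Seifert fibered spaces with boundary}\label{sec:certificate}

A complete collection of annuli both produces a Seifert fibration and determines its data.

\begin{lemma}\label{lem:data}
Let $F$ be a complete collection of $n\geq1$ annuli in $M$, and let $V_1,\dots,V_m$ be the components of $M\cut F$.
Then $M$ is Seifert fibered with non-empty boundary, and has the following Seifert data.
\begin{enumerate}
\item The base $\Sigma$ has as many boundary components as $M$, and $\chi(\Sigma)=m-n$. It is orientable if and only if the first Betti number of $M$ is $2-m+n$.
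\item The invariants are the non-zero fractions $q_i/p_i\in\mathbb{Q}/\mathbb{Z}$ defined as follows. Let $h_i\in H_1(\del V_i)$ be the class of a boundary curve of a copy of an annulus of $F$, and choose $\sigma_i$ with $\sigma_i\cdot h_i=1$. Then $p_i\sigma_i+q_ih_i$ generates the kernel of $H_1(\del V_i)\to H_1(V_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The annuli in $\del V_i$ are disjoint and non-trivial in $V_i$, so they have a common slope, which is not the meridian.
Hence $V_i$ has a Seifert fibration, over a disc with at most one cone point, in which they are vertical.
Any two fibrations of an annulus by circles are isotopic, so these fibrations can be made to agree across $F$.
This gives a Seifert fibration of $M$, whose boundary is non-empty as it contains $\del F$.
Statement (2) is now the definition in Section~\ref{sec:sfs}.

The surface $\Sigma$ is made from $m$ discs glued along $n$ pairs of arcs, so $\chi(\Sigma)=m-n$.
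The graph dual to $F$ has first Betti number $1-m+n$.
Each $H_1(V_i;\mathbb{Q})$ is spanned by $h_i$, and the gluings identify these classes up to sign.
By the Mayer--Vietoris sequence, the first Betti number of $M$ is $2-m+n$ if the fibers can be oriented consistently, and $1-m+n$ otherwise.
As $M$ is orientable, the first case occurs exactly when $\Sigma$ is orientable.
\end{proof}

To apply this lemma we must cut along $F$, which may have exponentially many discs.
The following statement is proved in Appendix~\ref{app:cut}.

\begin{lemma}\label{lem:cut}
Given the vector of a normal surface $F$ consisting of $n\geq1$ annuli, one can construct an oriented triangulation of $M\cut F$, with the copies of $F$ marked as a subcomplex, in time polynomial in $t$, $n$ and $\log s(F)$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:recognition} and~\ref{thm:naming}]
In polynomial time we can check that the input is a connected orientable 3-manifold, orient it, and subdivide it to obtain $\T$.
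The certificate consists of:
\begin{enumerate}
\item the vector of a complete normal collection $F$ of at most $28t$ annuli;
\item a certificate from Theorem~\ref{thm:ivanov} for each component of $M\cut F$, with the triangulation given by Lemma~\ref{lem:cut}, or by $\T$ if $F$ is empty.
\end{enumerate}

\begin{claim}
If $M$ is Seifert fibered with non-empty boundary, then there is such a certificate of polynomial length.
\end{claim}

Take $F$ from Proposition~\ref{prop:complete}.
Its vector has $O(t^3)$ bits.
So the triangulation of $M\cut F$ has polynomial size, and hence so do the certificates for its components.

\begin{claim}
The certificate can be checked in polynomial time.
If it is accepted, then $M$ is Seifert fibered with non-empty boundary, and Seifert data for $M$ can be computed in polynomial time.
\end{claim}

Check that the vector represents a normal surface $F$, and use Theorem~\ref{thm:topology} to check that $F$ consists of at most $28t$ annuli.
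Triangulate $M\cut F$, and check the solid torus certificates.
For each marked annulus, check that one of its boundary curves is non-zero in the first homology of the solid torus containing it.
These checks succeed only if $F$ is complete.
If $F$ is empty then $M$ is a solid torus, with data $[D^2]$.
Otherwise Lemma~\ref{lem:data} applies, and it gives the Seifert data by homology computations in complexes of polynomial size.

The two claims prove Theorem~\ref{thm:recognition}.
For Theorem~\ref{thm:naming}, use the same certificate for both answers.
It exists by the promise, and any accepted certificate yields correct Seifert data for $M$.
If the data in the input has a closed base, the answer is ``no''.
Otherwise, reduce its fractions modulo $1$, discard the zeros, and compare the two sets of data by Theorem~\ref{thm:classification}.
This takes polynomial time, and certifies ``yes'' or ``no'' as appropriate.
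\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:cut}}\label{app:cut}

We use Lackenby's method~\cite[\S9]{Lackenby}: most of $M\cut F$ is an $I$-bundle, which can be identified by counting orbits and then replaced by a small model.
Haraway and Hoffman~\cite{HarawayHoffman} give a version that outputs a triangulation, and Baroni~\cite{Baroni} records the boundary of a subsurface much as we do below.
Since we need $F$ to be disconnected and its copies to be marked, we give the argument in full.

\subsection*{The bundle}
The surface $F$ cuts the tetrahedra into cells, and $M\cut F$ is obtained by gluing these along faces.
All but at most $6t$ of the cells are prisms lying between two parallel discs of $F$.
The curves of $\del F$ are the orbits of $O(t)$ pairings, given by the normal arcs, on the points where $\del F$ meets the edges.
So we can find one normal arc in each of these $2n$ curves.
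Call a prism \emph{thin} if it contains none of the chosen arcs, and call every other cell \emph{thick}.
There are at most $6t+4n$ thick cells.

Gluing the thin cells to each other along their common faces gives an oriented $I$-bundle $P$ over a compact surface $S$, which is tiled by one polygon for each thin cell.
The rectangle over a side in $\del S$ either lies in $\del M$ or is glued to a thick cell.
In the second case call the side \emph{marked}, and fix a direction on it.
There are $O(t+n)$ marked sides.
They, and the gluings between thick cells, can be listed directly from the vector of $F$.

The surface $S$ has no closed component, because $F$ has none.
Every circle of $\del S$ contains a marked side, since otherwise the annulus over it would be bounded by whole curves of $\del F$, and some thin cell would contain a chosen arc.
The orientation double cover of the interior of $S$ lies in the horizontal boundary of $P$ and embeds in the copies of $F$, so it is planar.
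Hence each component of $S$ is a sphere or projective plane with holes.
By the classification of surfaces, $S$ with its directed marked sides is determined up to homeomorphism by:
\begin{enumerate}
\item[(a)] which marked sides lie in the same component, whether that component is orientable, and if so, which of them induce the same orientation on it;
\item[(b)] which ends of marked sides are joined by an arc of $\del S$ containing no marked side, and whether that arc is a single point.
\end{enumerate}

\subsection*{Identifying the base}
A \emph{flag} consists of a tile of $S$, one of its sides, and one end of that side.
Let $\tau_0$ be the involution on flags that changes the end, $\tau_1$ the one that changes the side, and $\tau_2$ the one that changes the tile; the last is undefined on $\del S$.
The thin cells fall into $O(t+n)$ runs of consecutive parallel prisms.
If we number the flags of each kind consecutively along each run, then each $\tau_i$ is a union of polynomially many pairings on a set of size $O(s(F))$.

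The orbits of $\tau_0,\tau_1,\tau_2$ are the components of $S$.
A flag determines a local orientation, which each $\tau_i$ reverses.
So if we take two copies of the set of flags and let each $\tau_i$ exchange the copies, the orbits are the components of the orientation double cover.
This answers (a).
The orbits of $\tau_1,\tau_2$ are the vertices of $S$.
If we add the restriction of $\tau_0$ to the unmarked sides in $\del S$, then two ends of marked sides are in the same orbit exactly when they are joined as in (b).
Thus polynomially many applications of Theorem~\ref{thm:orbits} answer both questions.

\subsection*{The small model}
From these answers, build a surface $S'$ out of $O(t+n)$ triangles, with directed marked edges, that is homeomorphic to $S$ respecting the marked sides.
Let $P'$ be the oriented $I$-bundle over $S'$, made of one prism for each triangle.
Both $P$ and $P'$ are the $I$-bundles associated to the orientation double covers of their bases, so the homeomorphism $S\to S'$ lifts to an orientation-preserving bundle isomorphism $P\to P'$.
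The gluing of the rectangle over a marked side to a thick cell preserves the $I$-fibers and reverses orientation, so it is determined by the direction of that side.
We can therefore glue the thick cells to $P'$ in place of $P$.

This gives an oriented cell structure on $M\cut F$ with $O(t+n)$ cells, each of bounded complexity.
The copies of $F$ are the union of the horizontal boundary of $P'$ and those faces of thick cells that are discs of $F$.
Two barycentric subdivisions give the required triangulation. \qed

\end{document}
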